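# STICKY BROWNIAN MOTIONS AS A PERTURBATION OF COALESCING BROWNIAN MOTIONS

Claude

*Autonomous unpublished manuscript*

Consider $N$ Brownian particles on the line which move independently while apart, travel as one when they meet, and split up again at prescribed infinitesimal rates. Howitt and Warren described such systems by a martingale problem and proved that it is well posed. This paper gives a short, self-contained proof of their theorem. The splitting mechanism is treated as a bounded drift acting on coalescing Brownian motions. Itô's formula, applied to one explicit determinant, gives an integral equation for the law of any solution, and this equation is a contraction in total variation. Existence follows from a lattice approximation and one occupation time estimate. The consistency condition on the splitting rates is not needed.

**1. Introduction.** Two Brownian motions $X_1$ and $X_2$ in one filtration are called $\theta$-coupled when their bracket is the time they have spent together and

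$$|X_1(t)-X_2(t)|-2\theta\int_0^t \mathbf 1(X_1(s)=X_2(s))\,ds\qquad\text{is a martingale.}\tag{1.1}$$

For $\theta=0$ the two paths coalesce. For $\theta>0$ their difference is a sticky Brownian motion. With more particles one must also say how larger groups break up. Howitt and Warren [5] did this by means of a martingale problem with parameters $\theta(k:l)$, the rates at which a group of $k+l$ particles divides into groups of $k$ and $l$. Their main result, Theorem 2.1 of [5], is that this problem has exactly one solution in law. The solutions are the $N$-point motions of stochastic flows of kernels in the sense of Le Jan and Raimond [6], who had treated one family of examples on the circle by Dirichlet forms [7].

Uniqueness is the hard part. The proof in [5] is an induction on $N$. It analyzes how three particles separate, using a sticky diffusion in a half plane, and deduces the asymptotic exit law from a neighborhood of the diagonal. It then decomposes the resolvent along excursions, and recovers the center of mass by a change of measure. Schertzer, Sun and Swart ([9], Appendix A) later recast the problem in terms of maxima of subsets of the coordinates and shortened the lattice approximation, but they take uniqueness from [5]. We know of no other proof of it.

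Our starting point is that the parameters enter the martingale problem only through an operator $\mathcal A$ which is of first order and has bounded coefficients. When $\mathcal A=0$ the problem describes Arratia's coalescing Brownian motions [2], with semigroup $P_t$, say. We show that every solution started from $x$ satisfies

$$\mathbf E[f(X(t))]=P_tf(x)+\int_0^t\mathbf E[\mathcal AP_{t-s}f(X(s))]\,ds\tag{1.2}$$

for step functions $f$, and that

$$\|\mathcal AP_tf\|_\infty\le C\|f\|_\infty/\sqrt t.\tag{1.3}$$

Uniqueness then follows as it does for Brownian motion with a bounded measurable drift. Passing from (1.2) and (1.3) to uniqueness is the familiar perturbation method of Stroock and Varadhan [11]; see Bass and Perkins [3] for a version in the supremum norm.

The obstacle to (1.2) is that $P_tf$ is not differentiable where coordinates coincide, and the process spends positive time there. We get around this by taking $f$ to be the indicator of an orthant. Then $P_tf$ is a *smooth* function of the successive maxima of the coordinates, suitably ordered, and the martingale problem gives the drifts of these maxima directly. The smooth function is the determinant found by Warren ([12], Section 5) for the distribution function of coalescing Brownian motions.

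Section 2 states the martingale problem and the theorem. Section 3 proves (1.2), and Section 4 proves (1.3) and uniqueness. Section 5, which is independent of Sections 3 and 4, proves existence. Section 6 records a by-product. We use no result from [5], and we prove what we need about coalescing motions. Apart from textbook stochastic calculus [8], the only tools are Aldous's tightness criterion [1] and Skorokhod's representation theorem.

We close with some related work. Brockington and Warren [4] apply Itô's formula to smooth functions of the order statistics of a solution, and compute brackets like those of Lemma 3.2. They rely on [5] for well-posedness. A coupling similar to that of Lemma 4.1 is used for the Feller property in [7] and [5]. The Markov chains of Section 5 are essentially those of [5], and an estimate of the same kind as Lemma 5.1 appears, for a different approximation, in Warren [13]. For recent extensions of the determinant formula see Śniady [10]. What we believe to be new is the reduction of the uniqueness problem to (1.2) and (1.3).

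**2. A martingale problem.** We recall the setting of [5]. A *cell* of $\mathbf R^N$ is a maximal set on which the signs of all the differences $x_i-x_j$ are constant, where $\operatorname{sgn}0=0$. The space $L_N$ consists of the continuous functions on $\mathbf R^N$ that are linear on every cell. It contains the coordinates, the functions $|x_i-x_j|$, and the maximum of any set of coordinates.

Let $\pi(x)$ be the partition of $\{1,\dots,N\}$ into classes of indices on which $x$ is constant. Write $\mathbf 1_I\in\mathbf R^N$ for the indicator vector of a set $I$ of indices, and put

$$\mathcal V(x)=\{\mathbf 1_I-\mathbf 1_J: I\cap J=\varnothing,\ I\cup J\in\pi(x)\},\qquad \mathcal V_0(x)=\{\pm\mathbf 1_I:I\in\pi(x)\}.$$

Vectors in $\mathcal V_0(x)$ shift a group of coinciding particles, and the other vectors in $\mathcal V(x)$ split one. Given real parameters $(\theta(k:l);k,l\ge0)$, set $\theta(v)=\theta(|I|:|J|)$ for $v=\mathbf 1_I-\mathbf 1_J$, and define

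$$\mathcal A^\theta_Nf(x)=\sum_{v\in\mathcal V(x)}\theta(v)\nabla_vf(x),\qquad \nabla_vf(x)=\lim_{\varepsilon\downarrow0}\frac{f(x+\varepsilon v)-f(x)}{\varepsilon}.\tag{2.1}$$

We use this definition for any $f$ for which the limits exist. If $f\in L_N$, then $\mathcal A_N^\theta f$ is constant on each cell, and hence bounded. We abbreviate $\mathcal A^\theta_N$ to $\mathcal A$, and put

$$\Theta=\max_x\sum_{v\in\mathcal V(x)}|\theta(v)|<\infty.$$

DEFINITION 2.1. A continuous $\mathbf R^N$-valued process $X$, adapted to a filtration $(\mathcal F_t)$, solves the $\mathcal A^\theta_N$-martingale problem if

$$M^f(t)=f(X(t))-\int_0^t\mathcal Af(X(s))\,ds\tag{2.2}$$

is an $(\mathcal F_t)$-martingale for every $f\in L_N$, and for all $i$ and $j$,

$$\langle X_i,X_j\rangle(t)=\int_0^t\mathbf 1(X_i(s)=X_j(s))\,ds.\tag{2.3}$$

THEOREM 2.1. *Suppose that*

$$\theta(k:l)\ge0\qquad\text{for all }k,l\ge1.\tag{2.4}$$

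*Then for every $N\ge1$ and $x\in\mathbf R^N$ the $\mathcal A^\theta_N$-martingale problem has a solution starting from $x$, and any two such solutions have the same law.*

The theorem in [5] has the same conclusion under the additional hypothesis

$$\theta(k:l)=\theta(k+1:l)+\theta(k:l+1)\qquad\text{for all }k,l\ge0.\tag{2.5}$$

This condition relates the solutions for different values of $N$. It plays no part in our proof.

**3. A determinant and an integral equation.** Let $\Phi$ be the standard normal distribution function. For vectors, $z\le y$ means that $z_i\le y_i$ for all $i$. Given $y_1\le\dots\le y_N$, define a smooth function on $(0,\infty)\times\mathbf R^N$ by

$$H_y(t,z)=\det\Big\{\Phi\Big(\frac{y_j-z_i}{\sqrt t}\Big)-\mathbf 1(i<j)\Big\}_{1\le i,j\le N}.\tag{3.1}$$

We write $\partial_i$ for $\partial/\partial z_i$.

LEMMA 3.1. *The function $H=H_y$ has the following properties.*

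(a) $|H|\le N!$ *and* $|\partial_iH|\le N!/\sqrt t$.

(b) $\partial_tH=\frac12\sum_{i,j}\mathbf 1(z_i=z_j)\,\partial_i\partial_jH$.

(c) *If $z_1\le\dots\le z_N$ and $z_i\ne y_j$ for all $i,j$, then $H(t,z')\to\mathbf 1(z\le y)$ as $(t,z')\to(0,z)$.*

PROOF. The entries of the matrix lie in $[-1,1]$, and their spatial derivatives are at most $1/\sqrt t$ in modulus. This gives (a).

Row $i$ depends only on $(t,z_i)$ and satisfies the heat equation, so $\partial_tH=\frac12\sum_i\partial_i^2H$. For $i\ne j$, the derivative $\partial_i\partial_jH$ is the determinant obtained by differentiating rows $i$ and $j$. Differentiation removes the constant terms, so these two rows are equal when $z_i=z_j$. This proves (b).

In (c) the entries converge to $a_{ij}=\mathbf 1(z_i\le y_j)-\mathbf 1(i<j)$. If $z\le y$, then $z_i\le y_j$ whenever $i\le j$. So $(a_{ij})$ is lower triangular with unit diagonal, and its determinant is $1$. Otherwise $z_k>y_k$ for some $k$, and then $a_{ij}=0$ whenever $i\ge k\ge j$. The first $k$ columns are thus supported on the first $k-1$ rows, and the determinant is $0$. $\square$

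For a permutation $\sigma$ of $\{1,\dots,N\}$ define $m=(m_1,\dots,m_N)$ by

$$m_i(x)=\max(x_{\sigma(1)},\dots,x_{\sigma(i)}).\tag{3.2}$$

Each $m_i$ belongs to $L_N$, and $m_1\le\dots\le m_N$.

LEMMA 3.2. *If $X$ solves the $\mathcal A_N^\theta$-martingale problem, then the continuous semimartingales $Y_i=m_i(X)$ satisfy*

$$\langle Y_i,Y_j\rangle(t)=\int_0^t\mathbf 1(Y_i(s)=Y_j(s))\,ds.$$

PROOF. If $U$ is a continuous semimartingale, then $d\langle U\rangle$ does not charge $\{s:U(s)=0\}$, by the occupation time formula. By the Kunita–Watanabe inequality, neither does $d\langle U,V\rangle$ for any continuous semimartingale $V$. Now

$$\langle Y_i,Y_j\rangle-\langle X_k,X_l\rangle=\langle Y_i-X_k,Y_j\rangle+\langle X_k,Y_j-X_l\rangle.$$

So on the set of times where $Y_i=X_k$ and $Y_j=X_l$ we have

$$d\langle Y_i,Y_j\rangle=d\langle X_k,X_l\rangle=\mathbf 1(X_k=X_l)\,ds=\mathbf 1(Y_i=Y_j)\,ds.$$

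As $k$ and $l$ vary, these sets cover $[0,\infty)$. $\square$

Let $\mathcal S$ be the linear span of the functions $x\mapsto\mathbf 1(x\le y)$, for $y\in\mathbf R^N$. We attach a function $u_f$ to each $f\in\mathcal S$ as follows. If $f(x)=\mathbf 1(x\le y)$, choose $\sigma$ so that $\bar y=(y_{\sigma(1)},\dots,y_{\sigma(N)})$ is nondecreasing. With $m$ as in (3.2), we have $f(x)=\mathbf 1(m(x)\le\bar y)$, and we set

$$u_f(t,x)=H_{\bar y}(t,m(x)).\tag{3.3}$$

For a general $f\in\mathcal S$, fix one representation as a linear combination of such indicators and take the same combination of the functions (3.3). Notice that $u_f$ does not depend on $\theta$.

PROPOSITION 3.1. *Let $X$ solve the $\mathcal A^\theta_N$-martingale problem. For $f\in\mathcal S$, $r\ge0$ and $t>0$,*

$$\mathbf E[f(X(r+t))\mid\mathcal F_r]=u_f(t,X(r))+\mathbf E\Big[\int_0^t\mathcal Au_f(t-s,X(r+s))\,ds\Bigm|\mathcal F_r\Big],\tag{3.4}$$

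*where $\mathcal A$ acts on the space variable.*

PROOF. By linearity we may assume that $u_f$ is given by (3.3). Write $H=H_{\bar y}$ and $Y=m(X)$. The chain rule for one-sided directional derivatives gives

$$\mathcal Au_f(t,x)=\sum_i\partial_iH(t,m(x))\,\mathcal Am_i(x).\tag{3.5}$$

This is a Borel function, and by Lemma 3.1(a) it is bounded by a multiple of $1/\sqrt t$.

Apply Itô's formula to $H(t-s,Y(r+s))$ for $0\le s<t$. By Lemmas 3.2 and 3.1(b), the second order terms cancel the time derivative. What remains is $\sum_i\partial_iH\,dY_i$, where $dY_i=dM^{m_i}+\mathcal Am_i(X)\,ds$. In view of (3.5),

$$u_f(t-s,X(r+s))-\int_0^s\mathcal Au_f(t-q,X(r+q))\,dq,\qquad 0\le s<t,$$

is a local martingale. It is bounded, and so it is a martingale.

Each $X_k$ is a Brownian motion plus a bounded drift, by Lévy's characterization. By Girsanov's theorem the law of $X_k(r+t)$ therefore has no atoms. Hence, almost surely, $Y_i(r+t)\ne\bar y_j$ for all $i,j$. Lemma 3.1(c) now shows that $u_f(t-s,X(r+s))\to f(X(r+t))$ almost surely as $s\uparrow t$, and (3.4) follows by bounded convergence. $\square$

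**4. The proof of uniqueness.** We first take $\theta=0$ in Proposition 3.1. This identifies $u_f(t,\cdot)$ with the function $P_tf$ of the Introduction, and yields a bound which involves $f$ only through its supremum norm. Write $|x|_1=\sum_i|x_i|$.

LEMMA 4.1. *For $f\in\mathcal S$, $t>0$ and $x,x'\in\mathbf R^N$,*

$$|u_f(t,x)-u_f(t,x')|\le\frac{2\|f\|_\infty|x-x'|_1}{\sqrt{\pi t}}.\tag{4.1}$$

*Consequently, with $C=2N\Theta/\sqrt\pi$,*

$$|\mathcal Au_f(t,x)|\le C\|f\|_\infty/\sqrt t.\tag{4.2}$$

PROOF. Let $(Z,Z')$ solve the $\mathcal A^0_{2N}$-martingale problem starting from $(x,x')$. Such a process is constructed in Section 5; it is a system of $2N$ coalescing Brownian motions. A function in $L_N$ of the first or of the last $N$ coordinates belongs to $L_{2N}$, so both $Z$ and $Z'$ solve the $\mathcal A^0_N$-martingale problem. By Proposition 3.1,

$$u_f(t,x)-u_f(t,x')=\mathbf E[f(Z(t))-f(Z'(t))].$$

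The process $|Z_i-Z_i'|$ is a nonnegative continuous martingale, so it stays at zero once it gets there. Until then, by (2.3), $Z_i-Z'_i$ is a Brownian motion with variance $2$ per unit time. The reflection principle gives

$$\mathbf P(Z_i(t)\ne Z_i'(t))=2\Phi\Big(\frac{|x_i-x_i'|}{\sqrt{2t}}\Big)-1\le\frac{|x_i-x'_i|}{\sqrt{\pi t}}.$$

Summing over $i$ proves (4.1). Since $|v|_1\le N$ for $v\in\mathcal V(x)$, (4.2) follows from (2.1). $\square$

For a finite signed measure $\mu$ on $\mathbf R^N$, the total variation norm satisfies

$$\|\mu\|=\sup\{|\mu(f)|:f\in\mathcal S,\ \|f\|_\infty\le1\}.\tag{4.3}$$

Indeed, $\mathcal S$ contains the indicators of all finite unions of boxes $\prod_i(a_i,b_i]$, and these sets approximate every Borel set in $|\mu|$-measure.

PROOF OF UNIQUENESS IN THEOREM 2.1. Let $X$ and $X'$ be solutions starting from $x$. We show by induction on $k$ that their joint laws at any times $0=t_0\le t_1\le\dots\le t_k$ agree. This is clear for $k=0$. Assume it for $k$, fix such times, and put $r=t_k$. For a Borel function $g$ with $|g|\le1$, let $G=g(X(t_0),\dots,X(t_k))$, and define $G'$ likewise from $X'$. Define signed measures $\mu_t$ on $\mathbf R^N$ by

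$$\mu_t(h)=\mathbf E[G\,h(X(r+t))]-\mathbf E'[G'h(X'(r+t))],\qquad t\ge0.$$

Then $\|\mu_t\|\le2$, and $\mu_0=0$ by the inductive hypothesis. Multiply (3.4) by $G$, take expectations, and subtract the same identity for $X'$. This gives

$$\mu_t(f)=\int_0^t\mu_s\big(\mathcal Au_f(t-s,\cdot)\big)\,ds,\qquad f\in\mathcal S.$$

Choose $\lambda>\pi C^2$ and put $K=\sup_{t\ge0}e^{-\lambda t}\|\mu_t\|\le2$. If $f\in\mathcal S$ and $\|f\|_\infty\le1$, then (4.2) gives

$$e^{-\lambda t}|\mu_t(f)|\le CK\int_0^t\frac{e^{-\lambda(t-s)}}{\sqrt{t-s}}\,ds\le CK\sqrt{\pi/\lambda}.$$

By (4.3), $K\le CK\sqrt{\pi/\lambda}$, and therefore $K=0$. As $g$ and $t$ are arbitrary, the induction step is complete. Thus $X$ and $X'$ have the same finite-dimensional distributions, and so the same law. $\square$

**5. A lattice approximation and the proof of existence.** For each positive integer $n\ge2\Theta$, let $X^n$ be the continuous time Markov chain on $n^{-1}\mathbf Z^N$ with generator

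$$\mathcal G_nF(x)=\sum_{v\in\mathcal V(x)}\Big\{\frac{n^2}2\mathbf 1(v\in\mathcal V_0(x))+n\theta(v)\Big\}\{F(x+v/n)-F(x)\}.\tag{5.1}$$

The rates are nonnegative, by (2.4) and the choice of $n$. We start $X^n$ from lattice points which converge to the prescribed starting point. For fixed $n$ the rates and jumps are bounded, so Dynkin's formula applies to all functions of at most exponential growth.

Let $f\in L_N$, let $x$ be a lattice point, and let $v\in\mathcal V(x)$. Distinct coordinates of $x$ differ by at least $1/n$, so the open segment from $x$ to $x+v/n$ lies in a single cell. Hence $f(x+v/n)-f(x)=\nabla_vf(x)/n$. For $v\in\mathcal V_0(x)$ this cell is the cell of $x$, so $\nabla_{-v}f(x)=-\nabla_vf(x)$. The terms with coefficient $n^2/2$ therefore cancel, and $\mathcal G_nf=\mathcal Af$ on the lattice. Thus

$$M^{f,n}(t)=f(X^n(t))-\int_0^t\mathcal Af(X^n(s))\,ds\qquad\text{is a martingale.}\tag{5.2}$$

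Write $W^n_i$ for this martingale when $f(x)=x_i$. The sum over $v$ of the jump rate times $v_iv_j/n^2$ differs from $\mathbf 1(x_i=x_j)$ by at most $\Theta/n$. So

$$W^n_i(t)W^n_j(t)-\int_0^t\{\mathbf 1(X^n_i(s)=X^n_j(s))+\varepsilon^n_{ij}(s)\}\,ds\qquad\text{is a martingale,}\tag{5.3}$$

where $|\varepsilon^n_{ij}|\le\Theta/n$. Also $\mathcal G_ne^{\pm x_i}\le(1+2\Theta)e^{\pm x_i}$, so for fixed $t$ every moment of $X^n(t)$ is bounded uniformly in $n$.

By (5.2) and (5.3), for bounded stopping times $T$ and $\delta\le1$, the quantity $\mathbf E|X^n(T+\delta)-X^n(T)|^2$ is at most a constant times $\delta$, uniformly in $n$ and $T$. Together with tightness at each fixed time, this implies tightness of $(X^n)$ in the Skorokhod space, by Aldous's criterion [1]. The jumps tend uniformly to zero, so every limit is continuous. Passing to a subsequence and using Skorokhod's representation, we may assume that, almost surely, $X^n$ converges locally uniformly to a continuous process $X$.

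The integrands in (5.2) and (5.3) are discontinuous. To pass to the limit we show that two particles are seldom close without being equal.

LEMMA 5.1. *For each $t$ there is a constant $c$ such that for all $n$, all $i\ne j$ and all $\delta>0$,*

$$\mathbf E\int_0^t\mathbf 1(0<|X^n_i(s)-X^n_j(s)|\le\delta)\,ds\le c\delta.$$

PROOF. Put $U^n=X^n_i-X^n_j$. Fix a nonzero $a\in n^{-1}\mathbf Z$ and let $F(x)=|x_i-x_j-a|$. In (5.1), the terms with coefficient $n\theta(v)$ contribute at most $2\Theta$ in modulus. The terms with coefficient $n^2/2$ have a nonnegative sum, because $F$ is convex. When $x_i-x_j=a$ this sum equals $2n$, since $i$ and $j$ then lie in different classes of $\pi(x)$ and each of the two classes contributes $n$. Thus $\mathcal G_nF(x)\ge2n\mathbf 1(x_i-x_j=a)-2\Theta$, and Dynkin's formula gives

$$2n\,\mathbf E\int_0^t\mathbf 1(U^n(s)=a)\,ds\le\mathbf E|U^n(t)-U^n(0)|+2\Theta t\le c,$$

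with $c$ independent of $n$ and $a$. Now sum over the values of $a$ with $0<|a|\le\delta$, of which there are at most $2n\delta$. $\square$

PROOF OF EXISTENCE IN THEOREM 2.1. Fix $i\ne j$ and $\delta>0$, and put $U^n=X^n_i-X^n_j$ and $U=X_i-X_j$. If $U(s)\ne0$, then $U^n(s)$ has the same sign as $U(s)$ for large $n$. If $U(s)=0$, then for large $n$ the signs can differ only when $0<|U^n(s)|\le\delta$. By bounded convergence and Lemma 5.1,

$$\limsup_{n\to\infty}\mathbf E\int_0^t\mathbf 1(\operatorname{sgn}U^n(s)\ne\operatorname{sgn}U(s))\,ds\le c\delta.$$

Since $\delta$ is arbitrary, the limit is zero. The signs of the differences determine the cell, so for every function $h$ which is constant on each cell,

$$\mathbf E\int_0^t|h(X^n(s))-h(X(s))|\,ds\to0.\tag{5.4}$$

Take $h=\mathcal Af$ in (5.4). In view of the moment bounds, $M^{f,n}(t)$ converges in $L^2$ to the variable $M^f(t)$ of (2.2). In particular each $W_i^n(t)$ has an $L^2$ limit $W_i(t)$. Now take $h(x)=\mathbf 1(x_i=x_j)$. We find that the expression in (5.3) converges in $L^1$ to

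$$W_i(t)W_j(t)-\int_0^t\mathbf 1(X_i(s)=X_j(s))\,ds.\tag{5.5}$$

Multiply an increment over $[s,t]$ of (5.2) or (5.3) by a bounded continuous function of $X^n(s_1),\dots,X^n(s_k)$, where $s_1,\dots,s_k\le s$. Taking expectations and letting $n\to\infty$ shows that $M^f$ and (5.5) are martingales in the natural filtration of $X$. Since $X_i-W_i$ has finite variation, the martingale property of (5.5) is (2.3). So $X$ solves the $\mathcal A_N^\theta$-martingale problem from the prescribed point. $\square$

This completes the proof of Theorem 2.1.

**6. A remark on the Feller property.** To obtain a flow of kernels from the theory in [6], one needs the $N$-point motions to be consistent and Feller. Consistency is where (2.5) is used; see Proposition 2.1 of [5]. The required continuity in the starting point comes, in a strong form, from the estimates of Section 4.

PROPOSITION 6.1. *Choose $\tau>0$ with $C\pi\sqrt\tau\le1/2$. Let $X$ and $X'$ be solutions starting from $x$ and $x'$, and let $\mu_t$ be the difference between the laws of $X(t)$ and $X'(t)$. Then*

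$$\|\mu_t\|\le\frac{4|x-x'|_1}{\sqrt{\pi t}}\qquad\text{for }0<t\le\tau.$$

PROOF. Put $K=\sup_{0<t\le\tau}\sqrt t\,\|\mu_t\|$, which is finite. For $f\in\mathcal S$ with $\|f\|_\infty\le1$ and $0<t\le\tau$, Proposition 3.1 and Lemma 4.1 give

$$\sqrt t\,|\mu_t(f)|\le\frac{2|x-x'|_1}{\sqrt\pi}+CK\sqrt t\int_0^t\frac{ds}{\sqrt{s(t-s)}}\le\frac{2|x-x'|_1}{\sqrt\pi}+\frac K2.$$

By (4.3) the right-hand side is an upper bound for $K$, and the result follows. $\square$
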